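\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\mathrm{P.V.}\!}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{H\"older estimates for a nonlocal doubly nonlinear evolution\\ from a single maximum point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hynd and Lindgren proved an interior H\"older estimate for bounded viscosity solutions of $|v_t|^{p-2}v_t+(-\Delta_p)^sv=0$, where $p\ge2$ and $0<s<1$. We give a short proof that uses only calculus and the definition of viscosity solution, applied at one maximum point of one auxiliary function. It needs no comparison principle, measure estimate or iteration. In place of a small unspecified exponent, it gives every spatial exponent below $\min\{1,sp/(p-1)\}$, together with the matching exponent in time. We also give a short proof of their theorem on large time behavior.
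\end{abstract}

\section{Introduction}

Fix $n\ge1$ and $0<s<1$, and write
\[
J(a)=|a|^{p-2}a,\qquad d\nu(h)=\frac{2\,dh}{|h|^{n+sp}},\qquad \gamma=\frac{sp}{p-1}.
\]
The equation $|v_t|^{p-2}v_t+(-\Delta_p)^sv=0$ then reads
\begin{equation}\label{pde}
J(v_t(x,t))=\PV\int_{\R^n}J\big(v(x+h,t)-v(x,t)\big)\,d\nu(h).
\end{equation}
The main regularity theorem of Hynd and Lindgren \cite[Theorem 1.1]{HL} concerns bounded viscosity solutions in $B_2\times(-2,0]$, for $p\ge2$. It states that, for some $\alpha>0$ and $C$ independent of $v$,
\[
\|v\|_{C^\alpha(B_1\times(-1,0])}\le C\|v\|_{L^\infty(\R^n\times(-2,0])}.
\]
We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $p\ge2$, $0<s<1$ and $0<\alpha<\min\{1,\gamma\}$. There is $C=C(n,p,s,\alpha)$ such that every viscosity solution $v\in L^\infty(\R^n\times(-2,0])$ of \eqref{pde} in $B_2\times(-2,0]$ satisfies
\[
|v(x,t)-v(y,\tau)|\le C\,\|v\|_{L^\infty(\R^n\times(-2,0])}\big(|x-y|^\alpha+|t-\tau|^{\alpha/\gamma}\big)
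\]
for all $(x,t),(y,\tau)\in B_1\times(-1,0]$.
\end{theorem}

The choice $\alpha=s$ is always allowed. It gives \cite[Theorem 1.1]{HL} with the explicit exponent $\min\{s,(p-1)/p\}$.

\paragraph{Previous proofs.}
To my knowledge, the proof in \cite{HL} is the only one available for this equation when $p>2$. It follows a method of Silvestre \cite{S}. In the numbering of the arXiv version, it consists of:
\begin{itemize}
\item pointwise evaluation of the operator at contact points (Proposition 4.9);
\item a comparison principle (Proposition 4.10);
\item a result on test functions that touch only in the past (Proposition 4.11);
\item a five-step growth lemma, whose barrier is driven by the measure of a level set and has to be mollified (Lemmas 5.1 and 5.2);
\item an induction over dyadic cylinders with control of the tails.
\end{itemize}
None of these is used here, and no substitute for any of them is cited.

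We use instead the doubling of variables of Ishii and Lions \cite{IL}. This method was developed for nonlocal equations by Barles, Chasseigne and Imbert \cite{BCI}, and applied to the local equation $J(v_t)=\Delta_pv$ by Hynd and Lindgren \cite{HL19}. Biswas and Topp \cite{BT} adapted it to the stationary fractional $p$-Laplacian, using second-order estimates on a cone and a bootstrap on the exponent.

Jesus, Sobral and Urbano \cite{JSU} and Prasad \cite{P} recently extended that approach to the different equation $v_t+(-\Delta_p)^sv=0$. Both papers start from a known H\"older estimate and bootstrap. The proof in \cite{JSU} also uses continuity of the tail in time, and a separate barrier argument for time regularity. Its authors suggest that their strategy should apply to \eqref{pde}. The papers \cite{BT,JSU,P} reach Lipschitz bounds for their equations in suitable ranges; no endpoint estimate is claimed here.

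\paragraph{What is new.}
The contribution is the short proof and, as far as I know, the explicit range of exponents for \eqref{pde}. Three observations make the doubling argument close in one pass.
\begin{enumerate}
\item We penalize with a single space-time distance in which time has a large weight. The two viscosity inequalities then force the separation in time to be negligible. This gives regularity in space and in time at once.
\item Wherever the integrand to be estimated has the unfavorable sign, maximality alone bounds both increments of $v$ on both sides. So no prior regularity and no bootstrap are needed.
\item The contradiction comes from jumps that carry one of the two points close to the other, and from the inequality $2^\alpha<2$. No cone estimate is needed.
\end{enumerate}

Sections \ref{sec:def} and \ref{sec:proof} contain the whole proof of Theorem \ref{main}. Section \ref{sec:large} is an independent supplement with a short proof of the large time theorem \cite[Theorem 1.2]{HL}. We do not revisit \cite[Theorem 1.3]{HL}, which combines these two theorems with a construction of viscosity solutions.

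\section{The definition and two calculus facts}\label{sec:def}

In this section and the next, $p\ge2$. In particular $0<\gamma<2$.

We use the notion of solution in \cite[Definition 4.4]{HL}. The function $v$ is defined everywhere and bounded on $\R^n\times(-2,0]$, and $\|v\|_{L^\infty}$ is the supremum of $|v|$. It is measurable in $x$ and continuous in $B_2\times(-2,0]$. Let $Q=B_\varrho(x)\times I\subset B_2\times(-2,0)$, where $I$ is an open interval containing $t$. Let $\phi$ be $C^2$ in space and $C^1$ in time on $Q$. If $v-\phi$ attains its maximum over $Q$ at $(x,t)$, we require
\begin{equation}\label{visc}
J(\phi_t(x,t))\le \PV\int_{|h|<\varrho}J\big(\phi(x+h,t)-\phi(x,t)\big)\,d\nu
+\int_{|h|\ge\varrho}J\big(v(x+h,t)-v(x,t)\big)\,d\nu .
\end{equation}
At a minimum we require the reverse inequality.

In \cite{HL} the interval $I$ has the same radius as the ball. This makes no difference. One can apply that definition with a small common radius and then enlarge the ball to $B_\varrho(x)$. Since $J$ is increasing, enlarging the ball only weakens the inequality.

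We use the elementary inequalities
\begin{equation}\label{J}
2^{2-p}(a-b)^{p-1}\le J(a)-J(b)\le(p-1)\max\{|a|,|b|\}^{p-2}(a-b)\qquad(a>b).
\end{equation}
Also, if $F\in C^2(B_{1/2})$ satisfies $F(0)=0$ and $|DF|+|D^2F|\le A$, then
\begin{equation}\label{small}
\Big|\PV\int_{|h|<\delta}J(F(h))\,d\nu\Big|\le C(n,p,s)\,A^{p-1}\delta^{p-sp}\qquad(0<\delta\le\tfrac12).
\end{equation}
Indeed, $J(DF(0)\cdot h)$ is odd in $h$. By \eqref{J} and Taylor's formula, it differs from $J(F(h))$ by at most $CA^{p-1}|h|^p$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The equation is homogeneous, so we may assume $|v|\le\frac12$. Fix a smooth function $\psi:\R^{n+1}\to[0,1]$ that equals $0$ on $B_1\times[-1,0]$ and $1$ outside $B_{3/2}\times(-\frac32,1)$. For $L\ge4$ put
\[
d(z,\sigma)=\big(|z|^2+|L\sigma|^{2/\gamma}\big)^{1/2}.
\]
Away from $(0,0)$ this function is smooth in $z$, and it is $C^1$ in $\sigma$ because $2/\gamma>1$. For $\eta>0$, $x,y\in\R^n$ and $t,\tau\in(-2,0)$, define
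\[
\Phi(x,t,y,\tau)=v(x,t)-v(y,\tau)-L\,d(x-y,t-\tau)^\alpha-\psi(x,t)-\frac{\eta}{|t|}-\frac{\eta}{|\tau|}.
\]

We claim that there is $L=L(n,p,s,\alpha)$ such that $\Phi\le0$ for every $\eta>0$. The theorem follows from this claim. Letting $\eta\to0$ gives
\[
v(x,t)-v(y,\tau)\le L^2\big(|x-y|^\alpha+|t-\tau|^{\alpha/\gamma}\big)
\]
for any two points of $B_1\times(-1,0)$, and continuity extends this to time $0$.

Suppose then that $\sup\Phi>0$. Below, $C$ and $c$ denote positive constants depending only on $n,p,s,\alpha$. They do not depend on $v$, $L$, $\eta$, or the parameter $\delta$ of Step 2.

\paragraph{Step 1: the maximum point.}
Where $\Phi>0$, each of the four penalty terms is less than $1$. There we have $|x|<\frac32$, $t>-\frac32$, $t,\tau<-\eta$ and $d<L^{-1/\alpha}\le\frac14$. The last bound gives $|x-y|<\frac14$ and $|t-\tau|<\frac14$. So $\{\Phi>0\}$ lies in a compact subset of $(B_2\times(-2,0))^2$, on which $\Phi$ is continuous. Hence $\Phi$ attains its global maximum at some $(x,t,y,\tau)$, which we now fix.

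Since $\Phi>0$ there, $(x,t)\ne(y,\tau)$. Set
\[
r=d(x-y,t-\tau)\in(0,\tfrac14),\qquad m=Lr^\alpha,\qquad e=\frac{x-y}{r},\qquad \theta=\frac{|L(t-\tau)|^{1/\gamma}}{r}.
\]
Then $(e,\theta)$ is a unit vector in $\R^{n+1}$. For $h\in\R^n$ define the rescaled increments
\begin{align*}
f(h)&=\frac{v(x+rh,t)-v(x,t)}{m},& g(h)&=\frac{v(y+rh,\tau)-v(y,\tau)}{m},\\
\eps(h)&=\frac{\psi(x+rh,t)-\psi(x,t)}{m},& w(h)&=|(e+h,\theta)|^\alpha-1 .
\end{align*}
The function $a\mapsto a^\alpha$ is subadditive, and $\psi$ is bounded and Lipschitz, hence globally $\alpha$-H\"older. Therefore
\begin{equation}\label{weps}
|w(h)|\le|h|^\alpha,\qquad |\eps(h)|\le\frac CL|h|^\alpha\qquad(h\in\R^n).
\end{equation}
On $B_{1/2}$ the first and second derivatives of $w$ and $\eps$ are bounded by $C$, because $|(e+h,\theta)|\ge\frac12$ there and $r<1$.

The inequality $\Phi(x+rh,t,y+rk,\tau)\le\Phi(x,t,y,\tau)$ says exactly that
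\[
f(h)-g(k)\le w(h-k)+\eps(h)\qquad(h,k\in\R^n).
\]
Using the pairs $(h,0)$, $(0,h)$ and $(h,h)$, we obtain
\begin{equation}\label{three}
f(h)\le w(h)+\eps(h),\qquad g(h)\ge-w(-h),\qquad f(h)-g(h)\le\eps(h).
\end{equation}
In particular, by \eqref{weps},
\begin{equation}\label{onesided}
f(h)\le C|h|^\alpha,\qquad g(h)\ge-|h|^\alpha,\qquad f(h)-g(h)\le\frac CL|h|^\alpha .
\end{equation}
Finally, $\alpha<\gamma$ means that $\beta:=sp-\alpha(p-1)>0$, so
\begin{equation}\label{tail}
\int_{|h|\ge\delta}|h|^{\alpha(p-1)}\,d\nu=C\delta^{-\beta}\qquad(\delta>0).
\end{equation}

\paragraph{Step 2: the two viscosity inequalities.}
Let
\[
\phi(x',t')=L\,d(x'-y,t'-\tau)^\alpha+\psi(x',t')+\frac\eta{|t'|},\qquad
\chi(y',\tau')=-L\,d(x-y',t-\tau')^\alpha-\frac{\eta}{|\tau'|}.
\]
Then $v-\phi$ has a maximum at $(x,t)$, and $v-\chi$ has a minimum at $(y,\tau)$. Let $0<\delta\le\frac12$. The functions $\phi$ and $\chi$ are admissible on $B_{\delta r}(x)$ and $B_{\delta r}(y)$, times short intervals around $t$ and $\tau$ respectively, because $d$ does not vanish there. Their spatial increments are
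\[
\phi(x+rh,t)-\phi(x,t)=m\big(w(h)+\eps(h)\big),\qquad \chi(y+rh,\tau)-\chi(y,\tau)=-m\,w(-h).
\]
For the time derivatives, direct differentiation gives
\begin{equation}\label{b}
L\,\partial_\sigma(d^\alpha)(x-y,t-\tau)=mr^{-\gamma}b,\qquad\text{where}\quad b=\frac\alpha\gamma\,L\,\theta^{2-\gamma}\sgn(t-\tau).
\end{equation}
Put $C_0=\sup|\psi_t|$. Since $mr^{-\gamma}=Lr^{\alpha-\gamma}\ge L$, we have
\begin{align*}
\phi_t(x,t)&=mr^{-\gamma}b+\psi_t(x,t)+\eta/t^2\ \ge\ mr^{-\gamma}(b-C_0/L),\\
\chi_t(y,\tau)&=mr^{-\gamma}b-\eta/\tau^2\ \le\ mr^{-\gamma}b .
\end{align*}
Apply \eqref{visc} to $\phi$, and its reverse to $\chi$, with $\varrho=\delta r$. Replace $h$ by $rh$ in the integrals and divide by $m^{p-1}r^{-sp}=(mr^{-\gamma})^{p-1}$. Estimating the integrals over $|h|<\delta$ by \eqref{small}, we get
\begin{align}
J(b-C_0/L)&\le\int_{|h|\ge\delta}J(f)\,d\nu+C\delta^{p-sp},\label{sub}\\
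J(b)&\ge\int_{|h|\ge\delta}J(g)\,d\nu-C\delta^{p-sp}.\label{super}
\end{align}

\paragraph{Step 3: time drops out.}
First take $\delta=\frac12$. By \eqref{onesided} and \eqref{tail}, the right side of \eqref{sub} is at most $C$, and that of \eqref{super} is at least $-C$. Hence $|b|\le C$. By \eqref{b}, this means
\begin{equation}\label{theta}
\theta^{2-\gamma}\le C/L .
\end{equation}
By \eqref{J}, it also gives $J(b)-J(b-C_0/L)\le C/L$. Subtracting \eqref{sub} from \eqref{super} therefore yields
\begin{equation}\label{upper}
\int_{|h|\ge\delta}\big(J(g)-J(f)\big)\,d\nu\le C\delta^{p-sp}+\frac CL\qquad\text{for every }\delta\in(0,\tfrac12].
\end{equation}

\paragraph{Step 4: the contradiction.}
The integrand in \eqref{upper} is negative only where $g(h)<f(h)$. At such a point \eqref{onesided} traps both values:
\[
-|h|^\alpha\le g(h)<f(h)\le C|h|^\alpha .
\]
So \eqref{J} and the last inequality in \eqref{onesided} give
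\begin{equation}\label{loss}
J(g(h))-J(f(h))\ge-\frac CL|h|^{\alpha(p-1)}\qquad\text{for all }h\in\R^n.
\end{equation}

Near $h=e$ the integrand is bounded below by a positive constant. To see this, use $2^\alpha<2$ to fix $\rho=\rho(\alpha)\in(0,\frac14)$ with
\[
\kappa:=2-(2\rho)^\alpha-(2+2\rho)^\alpha>0 .
\]
By \eqref{theta} and $\gamma<2$, we have $\theta\le\rho$ once $L$ is large. Then $\frac34\le|e|\le1$, so $B_\rho(e)\subset\{\frac12\le|h|\le2\}$ and $\nu(B_\rho(e))\ge c$. For $h\in B_\rho(e)$ and $L$ large, the first two inequalities in \eqref{three} give
\[
g(h)-f(h)\ge2-|(e-h,\theta)|^\alpha-|(e+h,\theta)|^\alpha-\eps(h)\ge\kappa-\frac CL\ge\frac\kappa2 .
\]
By \eqref{J}, $J(g)-J(f)\ge c$ on $B_\rho(e)$.

Insert this bound on $B_\rho(e)$, and \eqref{loss} elsewhere, into \eqref{upper}. Using \eqref{tail}, we find
\[
c\le C\delta^{p-sp}+\frac{C\delta^{-\beta}}{L}
\]
for all $\delta\in(0,\frac12]$, provided $L\ge L_0(n,p,s,\alpha)$. Choose $\delta$ so that the first term on the right is less than $c/2$. Then choose $L\ge L_0$ so that the second is less than $c/2$. This $L$ depends only on $n,p,s,\alpha$, and for it we have a contradiction. Hence $\Phi\le0$, and the theorem is proved. \qed

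\begin{remark}
In \cite{HL} the dimension is fixed, and dependence on it is not displayed. Our exponents do not depend on $n$, but the constant $C$ must. For $p=2$, the function $e^{-t}\sin(kx_1)$ solves \eqref{pde} when $k^{2s}\int(1-\cos h_1)\,d\nu=1$. The integral is at most $C(s)|S^{n-1}|$, so $k\to\infty$ as $n\to\infty$.
\end{remark}

\section{Supplement: the large time limit}\label{sec:large}

Now let $1<p<\infty$, and let $\Omega\subset\R^n$ be a bounded domain. Let $X=W_0^{s,p}(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\R^n)$. Write $\|\cdot\|$ for the norm of $L^p(\Omega)$, $\langle\cdot,\cdot\rangle$ for the integral pairing on $\Omega$, and
\[
[u]^p=\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\qquad
\lambda=\inf_{u\in X\setminus\{0\}}\frac{[u]^p}{\|u\|^p},\qquad \mu=\lambda^{1/(p-1)}.
\]
Minimizers of this quotient are called ground states. We use the same stationary facts as \cite{HL}:
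\begin{itemize}
\item $[\cdot]$ is an equivalent norm on $X$, and $X$ embeds compactly in $L^p(\Omega)$ \cite{BLP}. This norm is uniformly convex, being the $L^p$ norm of a difference quotient.
\item Any two ground states are proportional \cite{LL,BP}.
\end{itemize}

A weak solution is a function $v\in L^\infty(0,\infty;X)$ with $v_t\in L^p(\Omega\times(0,\infty))$ such that, for a.e.\ $t$ and all $\varphi\in X$,
\begin{equation}\label{weak}
\langle J(v_t(t)),\varphi\rangle+\iint_{\R^n\times\R^n}\frac{J(v(x,t)-v(y,t))\,(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,dx\,dy=0 .
\end{equation}
We take the representative that is locally absolutely continuous from $[0,\infty)$ to $L^p(\Omega)$. By weak compactness, $v(t)\in X$ for every $t\ge0$, and $E(t):=[v(t)]^p$ is bounded and lower semicontinuous.

\begin{theorem}[{\cite[Theorem 1.2]{HL}}]
For every weak solution $v$, the limit $u_\infty=\lim_{t\to\infty}e^{\mu t}v(t)$ exists in $W^{s,p}(\R^n)$. If $u_\infty\ne0$, then $u_\infty$ is a ground state, $v(t)\ne0$ for all $t\ge0$, and $[v(t)]^p/\|v(t)\|^p\to\lambda$.
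\end{theorem}

An abstract version appears in \cite{HL17}. The two monotone quantities below are due to Hynd and Lindgren. The saving is that we need neither their compactness theorem for sequences of solutions \cite[Theorem 3.8]{HL} nor their propagation of sign \cite[Lemma 6.1, Corollary 6.2]{HL}. The latter is replaced by the usual connectedness argument for limit sets.

\begin{proof}
\emph{Energy identity.} Put $q(t)=\|v_t(t)\|$. The standard chain rule for convex functionals says that $E$ is absolutely continuous with $E'=-pq^p$. We include a proof. By convexity and \eqref{weak},
\begin{equation}\label{convex}
E(\tau)-E(t)\ge-p\,\langle J(v_t(t)),v(\tau)-v(t)\rangle\qquad\text{for a.e.\ $t$ and all $\tau\ge0$}.
\end{equation}
Let $D_h$ denote the forward difference quotient in time. By \eqref{convex}, for a.e.\ $t$,
\[
-p\,\langle J(v_t(t)),D_hv(t)\rangle\le D_hE(t)\le-p\,\langle J(v_t(t+h)),D_hv(t)\rangle .
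\]
Both bounds tend to $-pq^p$ in $L^1(0,\infty)$ as $h\downarrow0$. So $E$ agrees a.e.\ with an absolutely continuous function $\tilde E$ satisfying $\tilde E'=-pq^p$. Lower semicontinuity gives $E\le\tilde E$ everywhere. Averaging \eqref{convex} over $t\in(\tau,\tau+h)$ and using H\"older's inequality gives
\[
E(\tau)\ge\frac1h\int_\tau^{\tau+h}\tilde E\,dt-p\int_\tau^{\tau+h}q^p\,dt .
\]
Letting $h\downarrow0$ shows that $E=\tilde E$ everywhere.

\emph{Monotonicity.} Testing \eqref{weak} with $v(t)$ gives
\begin{equation}\label{test}
E\le q^{p-1}\|v\| .
\end{equation}
Let $R=E/\|v\|^p\ge\lambda$, with $R=\lambda$ when $v(t)=0$. Then \eqref{test} gives $q^p\ge E\,R^{1/(p-1)}$. Put $u(t)=e^{\mu t}v(t)$ and $F=[u]^p=e^{p\mu t}E$. Almost everywhere,
\begin{equation}\label{F}
F'\le-p\big(R^{1/(p-1)}-\mu\big)F\le0 .
\end{equation}
So $F$ decreases to a limit $S\ge0$. If $S=0$, then $u(t)\to0$ in $X$ and we are done.

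Assume $S>0$. Then $v(t)\ne0$ for all $t$, and by \eqref{test},
\[
(\log R)'\le-\frac{pq^p}{E}+\frac{pq}{\|v\|}\le0 .
\]
Thus $R$ is nonincreasing. Its limit is $\lambda$, since otherwise \eqref{F} would force $S=0$. Hence $[u(t)]^p\to S$ and $\lambda\|u(t)\|^p\to S$.

\emph{Convergence.} Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges to some $z$, weakly in $X$ and strongly in $L^p(\Omega)$. Then $[z]^p\le S=\lambda\|z\|^p\le[z]^p$. So $z$ is a ground state with $[z]^p=S$, and the convergence is strong in $X$ by uniform convexity.

There are exactly two such ground states, $z_0$ and $-z_0$. Therefore the distance in $X$ from $u(t)$ to $\{z_0,-z_0\}$ tends to $0$. For large $t$, the point $u(t)$ thus lies in the union of two disjoint open $L^p$ balls centered at $\pm z_0$. Since $u$ is continuous in $L^p(\Omega)$, it stays in one of them. Hence $u(t)$ converges in $X$ to the center of that ball.
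\end{proof}

\end{document}
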